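\documentclass[11pt]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\oX}{\overline X}

\begin{document}
\title{A Direct Proof of $(s,S)$ Optimality in L\'evy Driven Long Term Average Impulse Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Christensen and Sohr obtain optimal $(s,S)$ strategies for long term average impulse control of a L\'evy process from a maximum representation of the payoff. We give a short proof that needs no optimal stopping theory. The representing function is cut into three pieces, and these yield the two inequalities required for verification. Examples show that the original statement needs two corrections. A transversality condition has to be imposed, which we remove again for two classes of problems, and the optimal restarting point is in general not the lower root.
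\end{abstract}

\section{Introduction}
When every intervention in a random system carries a fixed cost, a controller acts only at isolated times, and the resulting model is one of impulse control. In inventory management and harvesting one often wants to maximize the reward per unit of time. One then hopes that an $(s,S)$ strategy is optimal, that is, that it suffices to reset the state to $s$ each time it reaches $[S,\infty)$.

Results of this kind are available in discrete time (\cite{Zheng}), for Brownian motion and diffusions (\cite{HYZ}, \cite{HSZ}) and, with discounting, for spectrally one sided L\'evy processes (\cite{Yamazaki}). Christensen and Sohr \cite{CS} treat the long term average problem for L\'evy processes with jumps in both directions; see also \cite{Sohr}, and \cite{CStT} for an application. They reduce the control problem to a family of constrained stopping problems and study their value as a function of a parameter. These problems are then solved by approximation, and a restarting point is found from continuity properties of passage times. We know of no proof in this generality that takes another route.

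The proof given here omits all of these steps. We cut the function in the maximum representation at two roots. The middle piece has a potential bounded by the fixed cost and the left piece has a monotone potential, which shows that no shift is profitable relative to a candidate function $V$. The right piece is monotone, which shows that waiting is not profitable either. Adding the two inequalities along a strategy gives the upper bound, and the renewal reward theorem shows that it is attained.

Several ideas come from earlier work. The maximum representation and the form of the solution are those of \cite{CS}. Lemma \ref{lem:wait} is an undiscounted version of the fact that expected suprema are excessive (\cite{FK}, \cite{CST}). Christensen and Salminen \cite{CSal} use that fact for a direct verification in a discounted problem with a fixed restarting point. A direct verification from unimodal costs and a renewal measure appears, in discrete time, in Zheng \cite{Zheng}. The coupling in Proposition \ref{prop:all} adapts the comparison method of He, Yao and Zhang \cite{HYZ}.

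Two assertions of \cite{CS} are false as printed, so we prove the theorem with these corrected. The changes are listed after Theorem \ref{thm:main}. All references to \cite{CS} are to its arXiv version.

\subsection{Structure of the article}
Section \ref{sec:main} states the result and Section \ref{sec:setup} fixes the notation. The whole optimality proof consists of Section \ref{sec:ver} and Lemma \ref{lem:sS}. The rest of Section \ref{sec:restart} locates the restarting point. Section \ref{sec:ass} constructs the maximum representation and discusses transversality. Section \ref{sec:proof} collects the parts, and Section \ref{sec:ex} contains the counterexamples. The textbook results we use are stated in the appendix.

\section{Main Results}\label{sec:main}
Let $X$ be a L\'evy process with $0<\mu:=\E X_1<\infty$, and put
\[
\oX_t:=\sup_{u\le t}X_u,\qquad \tau_y:=\inf\{t\ge0\mid X_t\ge y\}.
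\]
We are given a fixed cost $K>0$, a non-decreasing payoff function $\gamma:\R\to\R$, and a Borel function $h\ge0$ with $\E_x\int_0^{\tau_y}h(X_t)\,dt<\infty$ for all $x<y$. At time $\sigma_n$, a strategy $\pi=(\sigma_n,\xi_n)_{n\ge1}$ shifts the controlled process $Z$ down from $Z_{\sigma_n,-}$ to $\xi_n$. It earns
\[
J_x(\pi):=\liminf_{T\to\infty}\frac1T\,\E_x\Big[\sum_{\sigma_n\le T}\big(\gamma(Z_{\sigma_n,-})-\gamma(\xi_n)-K\big)-\int_0^Th(Z_t)\,dt\Big].
\]
We write $H$ for the ladder height process of $X$. A real function is called unimodal if, for some $x_0$, it is strictly decreasing on $(-\infty,x_0]$ and strictly increasing on $[x_0,\infty)$.

\begin{thm}\label{thm:main}
The following technique solves the control problem.
\begin{enumerate}
\item Find a function $f$ such that for all $x<y$
\begin{equation}\label{eq:rep}
\gamma(x)=\E_x\int_0^{\tau_y}f(\oX_t)\,dt+\E_x\Big[\gamma(X_{\tau_y})-\int_0^{\tau_y}h(X_t)\,dt\Big].
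\end{equation}
If Dynkin's formula \eqref{eq:dynkin} holds, then $f=\hat h-A_H\gamma$ satisfies \eqref{eq:rep}, where $\hat h(x):=\E_xh(\inf_{t\ge0}X_t)$.

\item Suppose that $f$ is unimodal. Find $\rho\in\R$ such that $f+\rho$ has two roots $a<b$ and
\begin{equation}\label{eq:K}
\sup_{x\in[a,b]}\big(V(x)-\gamma(x)\big)=K,\quad\text{where }
V(x):=\E_x\Big[\gamma(X_{\tau_b})-\int_0^{\tau_b}(h(X_t)+\rho)\,dt\Big].
\end{equation}
Call a strategy \emph{transversal} if
\begin{equation}\label{eq:trans}
\E_x\sup_nV(Z_{\sigma_n\wedge T})^-<\infty\ \text{ for all }T
\qquad\text{and}\qquad
\limsup_{T\to\infty}\frac{\E_xV(Z_T)}{T}\ge0.
\end{equation}
Then the following holds for every starting point $x$.
\begin{enumerate}
\item The supremum of $J_x$ over all transversal strategies is $\rho$. Every strategy whose restarting points are bounded below by some constant is transversal.
\item For $s\in[a,b)$, the $(s,b)$ strategy attains $\rho$ if and only if $s$ is a maximizer in \eqref{eq:K}. Such a maximizer exists if $f$ is continuous.
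\item The supremum over all strategies is also $\rho$ if $h$ is non-increasing near $-\infty$ and either $\gamma$ is bounded below, or $\gamma$ is linear and $h(z)\ge|z|^q$ near $-\infty$ for some $q>1$.
\end{enumerate}

\item If $X$ has no upward jumps, then $s=a$ is a maximizer. If $H$ is a special subordinator and $f$ is continuous, this is the only case in which $a$ is a maximizer.
\end{enumerate}
\end{thm}

This is the technique of \cite[Section 2]{CS} under \cite[Assumption 5.1]{CS}. The summary given there has misprints in the signs of $\rho$ and $\hat h$, and it omits the term $\gamma(x)+K$ of \cite[Section 4.2]{CS}. There are two changes of substance.

First, the value $\rho$ is claimed in \cite{CS} for arbitrary downshifts. This fails already for $X_t=t$, $\gamma(x)=x$ and $h(x)=|x|$, see Section \ref{sec:ex1}. The limit condition in \eqref{eq:trans} is the one in the verification theorem \cite[Theorem 4.1]{CS}. Part (c) recovers the unrestricted claim in many cases, but we do not determine all pairs $\gamma,h$ for which it holds.

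Second, $s=a$ is claimed in \cite{CS} whenever $H$ is special and $X$ is not compound Poisson. Step 3 identifies exactly when this is true, and Section \ref{sec:ex2} gives an explicit counterexample.

On the other hand, we need no smoothness of $\gamma$ or $h$, and we allow compound Poisson processes whose jump law has atoms.

\section{Setup and Notation}\label{sec:setup}
\subsection{The L\'evy process}
The process $X$ is a L\'evy process with respect to a filtration $(\F_t)$ satisfying the usual conditions. It starts at $x$ under $\Pro_x$, and $\E:=\E_0$. Since $\mu>0$, the passage times $\tau_y$ are integrable. Quasi-left-continuity gives $\tau_{y-1/n}\uparrow\tau_y$, so almost surely $t<\tau_y$ is equivalent to $\oX_t<y$. Define
\[
U(dz):=\int_0^\infty\Pro_0(\oX_t\in dz)\,dt,\qquad
U\varphi(x):=\E_x\int_0^\infty\varphi(\oX_t)\,dt=\int_{[0,\infty)}\varphi(x+z)\,U(dz).
\]
Then $U([0,z))=\E\tau_z\in(0,\infty)$ for $z>0$. Hence $U\varphi$ is finite if $\varphi$ is locally bounded and vanishes near $+\infty$. A unimodal $f$ is locally bounded, so \eqref{eq:rep} also shows that $\gamma(X_{\tau_y})$ is integrable.

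\subsection{Control strategies}
A strategy consists of stopping times $0\le\sigma_1<\sigma_2<\dots$ tending to $\infty$ and $\F_{\sigma_n}$-measurable points $\xi_n\le Z_{\sigma_n,-}$. Here
\[
Z_t:=X_t-\sum_{\sigma_n\le t}(Z_{\sigma_n,-}-\xi_n),
\]
and $Z_{t,-}$ is the same expression with the sum taken over $\sigma_n<t$. The $\sigma_n$ may be infinite from some index on. Excluding simultaneous shifts loses nothing, since merging them keeps the gain and lowers the cost. Let $N_T$ be the number of shifts in $[0,T]$, and denote gain, cost and reward by
\[
G_T:=\sum_{\sigma_n\le T}\big(\gamma(Z_{\sigma_n,-})-\gamma(\xi_n)\big),\qquad
C_T:=KN_T+\int_0^Th(Z_t)\,dt,\qquad R_T:=G_T-C_T.
\]
We set $J_x(\pi)=-\infty$ if $\E_xC_T=\infty$ for some $T$. From now on we therefore consider only strategies with $\E_xC_T<\infty$ for all $T$.

\section{Direct Verification}\label{sec:ver}
Let $f,\rho,a,b$ be as in Step 2. Nothing in this section changes if $K=0$ and $a=b$ is the minimizer of $f$, a case needed in Section \ref{sec:ontrans}. Write
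\[
f+\rho=\ell-p+r,\qquad
\ell:=(f+\rho)\one_{(-\infty,a)},\quad p:=-(f+\rho)\one_{(a,b)},\quad r:=(f+\rho)\one_{(b,\infty)}.
\]
All three functions are non-negative, $\ell$ is non-increasing and $r$ is non-decreasing. Since $\ell$ and $p$ vanish on $[b,\infty)$, formula \eqref{eq:rep} with $y=b$ reads
\begin{equation}\label{eq:V1}
V=\gamma+Up-U\ell .
\end{equation}
With any $y\ge b$ it then reads
\begin{equation}\label{eq:V2}
V(x)=\E_x\Big[\gamma(X_{\tau_y})-\int_0^{\tau_y}(h(X_t)+\rho)\,dt+\int_0^{\tau_y}r(\oX_t)\,dt\Big].
\end{equation}
Both identities hold on all of $\R$, being trivial when the passage time is zero. Each gives one inequality.

\subsection{Two inequalities}
\begin{lemma}[Shifting]\label{lem:shift}
For $y\le x$ we have $V(y)+\gamma(x)-\gamma(y)\le V(x)+K$. In particular, $V(y)\le V(x)+K$.
\end{lemma}
\begin{proof}
On $[a,\infty)$ we have $Up=V-\gamma\le K$. For $z<a$, the strong Markov property at $\tau_a$, where $X=\oX$, gives $Up(z)=\E_zUp(X_{\tau_a})\le K$. So $0\le Up\le K$ everywhere. Moreover, $U\ell$ is non-increasing because $\ell$ is. Now apply \eqref{eq:V1}.
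\end{proof}

\begin{lemma}[Waiting]\label{lem:wait}
Let $X$ start at any $\F_0$-measurable point, and let $\sigma$ be a bounded stopping time such that $V(X_\sigma)^-$ is integrable. Then
\[
\E\big[V(X_\sigma)\mid\F_0\big]\le V(X_0)+\E\Big[\int_0^\sigma(h(X_t)+\rho)\,dt\Bigm|\F_0\Big].
\]
\end{lemma}
\begin{proof}
Let $y\ge b$ and $\tau:=\sigma\wedge\tau_y$. By \eqref{eq:V2} and the strong Markov property, $V(X_\tau)-\int_0^\tau(h(X_t)+\rho)\,dt$ equals
\[
\E\Big[\gamma(X_{\tau_y})-\int_0^{\tau_y}(h(X_t)+\rho)\,dt+\int_\tau^{\tau_y}r\Big(\sup_{\tau\le u\le t}X_u\Big)\,dt\Bigm|\F_\tau\Big].
\]
As $r$ is non-negative and non-decreasing, the last integral is at most $\int_0^{\tau_y}r(\oX_t)\,dt$. Conditioning on $\F_0$ and using \eqref{eq:V2} again proves the claim for $\tau$ in place of $\sigma$. Now let $y\to\infty$. Fatou's lemma applies on the left, since $V=\gamma$ on $[b,\infty)$ and hence $V(X_\tau)\ge V(X_\sigma)\wedge\gamma(b)$. On the right, apply monotone convergence to $\int_0^\tau h(X_t)\,dt$ and to $\tau$.
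\end{proof}

\subsection{The upper bound}
\begin{proposition}\label{prop:upper}
Every transversal strategy satisfies
\[
\E_xR_T\le\rho T+V(x)-\E_xV(Z_T)\quad\text{for all }T,
\]
and therefore $J_x(\pi)\le\rho$.
\end{proposition}
\begin{proof}
Put $t_0:=0$ and $\zeta_0:=x$. For $n\ge1$ put
\[
t_n:=\sigma_n\wedge T,\qquad \zeta_n:=Z_{t_n},\qquad \eta_n:=\zeta_{n-1}+X_{t_n}-X_{t_{n-1}}.
\]
If $\sigma_n\le T$, the $n$-th shift leads from $\eta_n$ to $\zeta_n$. Otherwise $\eta_n=\zeta_n$. So by Lemma \ref{lem:shift},
\[
V(\zeta_n)+\gamma(\eta_n)-\gamma(\zeta_n)\le V(\eta_n)+K\one_{\{\sigma_n\le T\}}.
\]
In particular, $V(\eta_n)^-$ is integrable by \eqref{eq:trans}. Lemma \ref{lem:wait}, applied from time $t_{n-1}$ on, gives
\[
\E_xV(\eta_n)\le\E_xV(\zeta_{n-1})+\E_x\int_{t_{n-1}}^{t_n}(h(Z_t)+\rho)\,dt.
\]
By induction all these terms are integrable, and adding up yields
\[
\E_xV(\zeta_n)+\E_x\sum_{i\le n}\big(\gamma(\eta_i)-\gamma(\zeta_i)\big)\le V(x)+\rho\,\E_xt_n+\E_xC_T.
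\]
Let $n\to\infty$. The sum increases to $G_T$, and $\zeta_n=Z_T$ eventually. Fatou's lemma, justified by \eqref{eq:trans}, completes the proof.
\end{proof}

\begin{lemma}\label{lem:bounded}
If all $\xi_n$ are bounded below by a constant $c$, then the strategy is transversal and $\E_xV(Z_T)^-=o(T)$. In particular, $\limsup_T\E_xR_T/T\le\rho$.
\end{lemma}
\begin{proof}
We may take $c\le x\wedge b$. By Lemma \ref{lem:shift}, $V\ge V(c)-K$ on $[c,\infty)$, so only $V(Z_T)^-$ has to be estimated. For $z<c$, the strong Markov property at $\tau_c\le\tau_b$ gives
\[
V(z)\ge V(c)-K-w(z),\qquad w(z):=\E_z\int_0^{\tau_c}(h(X_t)+|\rho|)\,dt.
\]
Let $Z^*$ start at $c-1$, move with the increments of $X$, and follow the $(c-1,c)$ strategy. It stays below $c$, whereas $Z$ starts and restarts in $[c,\infty)$. Hence $Z\ge Z^*$, and Lemma \ref{lem:shift} gives $V(Z_T)\ge V(c)-2K-w(Z^*_T)$. By the Markov property, the mean of $w(Z_T^*)$ is at most the expected integral of $h(Z^*)+|\rho|$ over the cycle of $Z^*$ that contains $T$. This is finite and $o(T)$ by Lemma \ref{lem:rr}.
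\end{proof}

\section{Choice of the Restarting Point}\label{sec:restart}
By \eqref{eq:V1}, the function maximized in \eqref{eq:K} is $Up$.

\begin{lemma}\label{lem:sS}
For $s\in[a,b)$, the $(s,b)$ strategy $\pi_s$ satisfies
\[
J_x(\pi_s)=\rho+\frac{Up(s)-K}{\E_s\tau_b}.
\]
Moreover, $\sup_{s\in[a,b)}J_x(\pi_s)=\rho$, and the supremum is attained if $f$ is continuous.
\end{lemma}
\begin{proof}
The cycles after the first shift are i.i.d. All cycles, including the initial one, have integrable length, gain and cost. So Lemma \ref{lem:rr} gives
\[
J_x(\pi_s)=\frac{\E_s\big[\gamma(X_{\tau_b})-\gamma(s)-K-\int_0^{\tau_b}h(X_t)\,dt\big]}{\E_s\tau_b},
\]
which is the stated formula. Since $Up(s)\le(\max p)\,\E_s\tau_b$, the denominator stays away from zero as $Up(s)\to K$. Thus the supremum is $\rho$. If $f$ is continuous, then $p$ is continuous with compact support, and $Up$ is continuous by dominated convergence. It therefore has a maximizer in $[a,b]$, which is not $b$ because $Up(b)=0$.
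\end{proof}

This completes the proof that an $(s,S)$ strategy is optimal. We next decide when $s$ is the lower root.

\begin{proposition}\label{prop:root}
If $X$ has no upward jumps, then $a$ maximizes $Up$ on $[a,b]$. The converse holds if $H$ is special and $f$ is continuous.
\end{proposition}
\begin{proof}
Without upward jumps, Wald's identity gives $U([0,z))=\E\tau_z=z/\mu$. So $Up(x)=\mu^{-1}\int_x^bp(y)\,dy$ on $[a,b]$, which is largest at $a$.

For the converse, suppose that $a$ is a maximizer. As shown in Section \ref{sec:onrep}, $U$ is the potential measure of $H$. By Lemma \ref{lem:special}, $U(dz)=\kappa\delta_0(dz)+u(z)\,dz$, where $u(z)=\nu((z,\infty])$ for a measure $\nu$ on $(0,\infty]$. With $p(\infty):=0$, Fubini's theorem gives
\[
Up(a+\delta)-Up(a)=\kappa\,p(a+\delta)+\int\nu(dz)\int_0^\delta\big(p(a+z+t)-p(a+t)\big)\,dt.
\]
Choose $z_0>0$ such that $p$ increases on $[a,a+2z_0]$, and let $\delta\le z_0$. The inner integrand is non-negative for $z\le z_0$. It is bounded for $z>z_0$, and there $\nu$ is finite. Dividing by $\delta$ and letting $\delta\downarrow0$, Fatou's lemma yields $0\ge\int p(a+z)\,\nu(dz)$. Hence $u$ equals a constant $u_0$ on $(0,b-a)$. Then $0\ge Up(a+\delta)-Up(a)\ge(\kappa-u_0\delta)\,p(a+\delta)$ for small $\delta$, so $\kappa=0$.

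Thus $\E\tau_z=u_0z$ for $0<z\le b-a$, and $u_0>0$. For $2z\le b-a$, the strong Markov property at $\tau_z$ gives
\[
2u_0z=\E\tau_{2z}=u_0z+u_0\,\E(2z-X_{\tau_z})^+,
\]
so $X_{\tau_z}=z$ almost surely. If $X$ had upward jumps, then for small $z$ it would, with positive probability, leave $(-z,z)$ by a jump larger than $2z$. This would give $X_{\tau_z}>z$, a contradiction.
\end{proof}

\section{Discussion of the Hypotheses}\label{sec:ass}
\subsection{On the maximum representation}\label{sec:onrep}
Let $(L^{-1},H)$, with $H=X\circ L^{-1}$, be the ascending ladder process of $X$ (see \cite[Chapter 6]{Kyp}), normalized by $\E L^{-1}_1=1$. Put $\hat\tau_y:=\inf\{t\ge0\mid H_t\ge y\}$. Then $\tau_y=L^{-1}_{\hat\tau_y}$ and $X_{\tau_y}=H_{\hat\tau_y}$. As in \cite{CS}, Wald's identity gives $\E\tau_z=\E\hat\tau_z$. So $U$ and the potential measure of $H$ agree on all intervals $[0,z)$, and hence are equal.

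Following \cite[Assumption 7.3]{CS}, suppose that the extended generator $A_H$ of $H$ satisfies
\begin{equation}\label{eq:dynkin}
\E_x\gamma(H_{\hat\tau_y})-\gamma(x)=\E_x\int_0^{\hat\tau_y}A_H\gamma(H_t)\,dt\qquad\text{for all }x<y,
\end{equation}
with an absolutely convergent right side.

\begin{proposition}\label{prop:rep}
Under \eqref{eq:dynkin}, the function $f=\hat h-A_H\gamma$ satisfies \eqref{eq:rep}.
\end{proposition}
\begin{proof}
Since $U$ is the potential measure of $H$, \eqref{eq:dynkin} says that
\[
\E_x\gamma(X_{\tau_y})-\gamma(x)=\E_x\int_0^{\tau_y}A_H\gamma(\oX_t)\,dt.
\]
Let $I:=\inf_{t\ge0}X_t$. As $X_t\to\infty$, the running infimum equals $I$ from some time on. Dividing by $\lambda$ in Lemma \ref{lem:WH} and letting $\lambda\downarrow0$ therefore gives
\[
\int_0^\infty\Pro_0(\oX_t\in A,\ X_t-\oX_t\in B)\,dt=U(A)\,\Pro_0(I\in B)
\]
for bounded Borel sets $A,B$. Integrate $(z,z')\mapsto\one_{\{x+z<y\}}h(x+z+z')$ against this product measure to get
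\[
\E_x\int_0^{\tau_y}h(X_t)\,dt=\E_x\int_0^{\tau_y}\hat h(\oX_t)\,dt.
\]
Subtracting the first identity from the last proves the claim.
\end{proof}

\subsection{On transversality}\label{sec:ontrans}
The next result is needed only for part (c) of Step 2.

\begin{proposition}\label{prop:all}
In the setting of Step 2, let $h$ be non-increasing near $-\infty$. Suppose that
\begin{enumerate}
\item[(i)] $\gamma$ is bounded below, or
\item[(ii)] $\gamma(z)=\beta z$ with $\beta>0$, and $h(z)\ge|z|^q$ near $-\infty$ for some $q>1$.
\end{enumerate}
Then $J_x(\pi)\le\rho$ for every strategy $\pi$.
\end{proposition}
\begin{proof}
Take $d<c\le0$ with $h$ non-increasing on $(-\infty,c]$. We define a strategy $\pi'$, whose quantities carry primes: whenever $Z'_{t,-}\ge c$ and $Z'_{t,-}>Z_t$, it shifts to $Z_t\vee d$. At all times,
\begin{equation}\label{eq:couple}
Z'_{t,-}\ge Z_{t,-},\qquad\text{and either }\ Z'_t=Z_t\ \text{ or }\ Z_t<Z'_t<c.
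\end{equation}
In particular, $h(Z'_t)\le h(Z_t)$. Each shift of $\pi'$ onto $Z$ closes a gap opened by a shift of $\pi$, so at most $N_T$ of these occur in $[0,T]$. Let $M_T$ count the other shifts of $\pi'$ in $[0,T]$. They lead to $d$, after which $X$ must rise by $c-d$ before $\pi'$ acts again. Thus $\pi'$ is a strategy, $N'_T\le N_T+M_T$, and Lemma \ref{lem:rr} gives
\[
\limsup_{T\to\infty}\frac{\E_xM_T}{T}\le\frac1{\E\tau_{c-d}}.
\]
This bound tends to zero as $d\to-\infty$. Lemma \ref{lem:bounded} applies to $\pi'$, so $\limsup_T\E_xR'_T/T\le\rho$.

(i) Choose $c$ so small that $\varepsilon:=\gamma(c)-\inf\gamma\le K$. By \eqref{eq:couple}, the gain of $\pi$ at any one time exceeds that of $\pi'$ by at most $\varepsilon$. Hence $G_T\le G'_T+\varepsilon N_T$ and
\[
R_T\le\Big(1-\frac\varepsilon K\Big)R'_T+\frac\varepsilon K\Big(G'_T-\int_0^Th(Z'_t)\,dt\Big)+KM_T.
\]
The last bracket is the reward of $\pi'$ without fixed costs. Apply Lemma \ref{lem:bounded} to it, with fixed cost $0$ and with $-\min f$ in place of $\rho$. This gives
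\[
J_x(\pi)\le\Big(1-\frac\varepsilon K\Big)\rho-\frac\varepsilon K\min f+\frac K{\E\tau_{c-d}}.
\]
Let $d\to-\infty$ and then $c\to-\infty$, so that $\varepsilon\to0$.

(ii) Here $G_T=\beta(X_T-Z_T)$, so \eqref{eq:couple} gives $R_T\le R'_T+KM_T+\beta Z_T^-$. Put $m(T):=\E_xZ_T^-$. If $\liminf_Tm(T)/T=0$, letting $d\to-\infty$ proves the claim. Otherwise $T=O(m(T))$. By Jensen's inequality,
\[
A(T):=\int_0^Tm(t)^q\,dt\le\E_xC_T+O(T)<\infty.
\]
Therefore $\E_xR_T\le\beta m(T)-A(T)+O(T)$. If $J_x(\pi)>-\infty$, it follows that $A(T)=O(m(T))$. Then $dA/dT\ge\delta A^q>0$ for some $\delta>0$ and almost all large $T$. So $A$ explodes in finite time, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
\begin{enumerate}
\item Step 1 is Proposition \ref{prop:rep}.
\item Proposition \ref{prop:upper} bounds the reward of transversal strategies by $\rho$. By Lemma \ref{lem:bounded}, these include all strategies with restarting points bounded below, and in particular the $(s,b)$ strategies. Lemma \ref{lem:sS} now gives (a) and (b). Part (c) follows from Proposition \ref{prop:all}.
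\item Step 3 is Proposition \ref{prop:root}.\qed
\end{enumerate}

\section{Examples}\label{sec:ex}
Whenever Step 2 can be carried out, part (c) gives optimality among all strategies in the harvesting model of \cite[Section 9.2]{CS}, in the exponential model of \cite[Section 2.3]{CS} with positive coefficients, and for a linear payoff with quadratic running costs. The next two examples satisfy the hypotheses of \cite{CS} and show that both corrections are needed.

\subsection{Unrestricted downshifts}\label{sec:ex1}
Let $X_t=X_0+t$, $\gamma(x)=x$, $h(x)=|x|$ and $K=1$. Then $f(x)=|x|-1$. Since $\int_{-1}^1(1-|y|)\,dy=1$, Step 2 holds with $\rho=0$, $a=-1$ and $b=1$. Start at $0$ and take $\sigma_n=n/2$ and $\xi_n=-4^n$. For $\sigma_n\le T<\sigma_{n+1}$,
\[
G_T\ge4^n,\qquad C_T\le n+\tfrac12(1+4+\dots+4^n)\le n+\tfrac23\,4^n.
\]
Hence $J_0(\pi)=\infty>\rho$. The proof of \cite[Theorem 4.5]{CS} misses such strategies, because it treats every cycle as ending no lower than it began and the last shift before $T$ as negligible.

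\subsection{A special subordinator with $s>a$}\label{sec:ex2}
Let $X$ be a unit drift plus a compound Poisson process of rate one with standard exponential jumps. Then $H=X$ is not compound Poisson. Its Laplace exponent is $\lambda(2+\lambda)/(1+\lambda)$, so $U$ has the decreasing density $u(z)=(1+e^{-2z})/2$, and $H$ is special. Take $\gamma=0$ and $h(x)=x^2$, so that $f=h$. Step 2 holds with $\rho=-1$, $a=-1$, $b=1$ and $K:=\max Up$. On $[-1,1]$ we have $Up(x)=\int_x^1(1-y^2)\,u(y-x)\,dy$, whose right derivative at $-1$ is
\[
\int_{-1}^1(1-y^2)\,e^{-2(y+1)}\,dy>0.
\]
By Lemma \ref{lem:sS}, the $(a,b)$ strategy is strictly suboptimal. In the proof of \cite[Theorem 6.6]{CS}, the monotonicity of $u$ is used in the wrong direction.

\appendix
\section{Toolbox}
Wald's identity states that $\E Y_\tau=\E Y_1\,\E\tau$ for an integrable L\'evy process $Y$ started at zero and an integrable stopping time $\tau$. We also use the following classical results. Only the first enters the optimality proof.

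\begin{lemma}[Renewal reward theorem; {\cite[Theorem 3.6.1 and its proof]{Ross}}]\label{lem:rr}
Let $(D_i,Y_i)_{i\ge1}$ be i.i.d.\ integrable pairs with $D_i>0$, and let $n(T):=\max\{n\ge0\mid D_1+\dots+D_n\le T\}$. Then the following expectations are finite, and as $T\to\infty$,
\[
\frac1T\,\E\sum_{i\le n(T)}Y_i\to\frac{\E Y_1}{\E D_1},\qquad \frac1T\,\E|Y_{n(T)+1}|\to0.
\]
\end{lemma}
By conditioning and dominated convergence, the limits are unchanged if an independent integrable pair $(D_0,Y_0)$ with $D_0\ge0$ is placed in front of the sequence.

\begin{lemma}[Wiener--Hopf factorization; {\cite[Section 45]{Sato}}]\label{lem:WH}
If $e_\lambda$ is an independent exponential time of rate $\lambda$, then for all Borel sets $A,B$,
\[
\Pro_0(\oX_{e_\lambda}\in A,\ X_{e_\lambda}-\oX_{e_\lambda}\in B)=\Pro_0(\oX_{e_\lambda}\in A)\,\Pro_0\Big(\inf_{t\le e_\lambda}X_t\in B\Big).
\]
\end{lemma}

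A subordinator with Laplace exponent $\phi$ is called special if $\lambda/\phi(\lambda)$ is the Laplace exponent of a possibly killed subordinator.

\begin{lemma}[{\cite[Theorem 5.19]{Kyp}}]\label{lem:special}
A subordinator is special if and only if its potential measure has the form $\kappa\delta_0(dz)+u(z)\,dz$, with $\kappa\ge0$ and $u$ non-increasing on $(0,\infty)$.
\end{lemma}

\end{document}
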